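\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbf H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\sa}{\mathsf a}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\head}[1]{\smallskip\noindent{\sf #1}\ }

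\title[Two commutators and DAHA superpolynomials]
{Two commutators and the DAHA superpolynomials of iterated torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Cherednik and Danilenko on
the DAHA superpolynomials of colored iterated torus links:
stabilization, integrality, isotopy invariance, color exchange, the
specialization $q=1$, super-duality and the bound for the $a$-degree.
Stabilization and duality follow from two commutator identities and one
residue formula, without the structure theory of the elliptic Hall
algebra. Labels of all signs are allowed. Four subsidiary clauses of the
original statement are false as printed. We give counterexamples and
prove corrected versions.
\end{abstract}

\maketitle
{\footnotesize\centerline{{\bf MSC} (2020): 20C08, 33D52, 57K10, 57K14}}
{\small\tableofcontents}

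\setcounter{section}{-1}
\section{Introduction}

Cherednik and Danilenko \cite{CD2} use the double affine Hecke algebra
(DAHA) of type $A_m$ to attach a {\em DAHA-Jones polynomial} in $q,t$ to
any colored iterated torus link. Their main theorem, Theorem 5.1 there,
asserts that these are the values at $a=-t^{m+1}$ of a single
{\em superpolynomial} with integer coefficients, and lists its
properties. This paper is a self-contained proof, Theorem \ref{MAIN}
below.

\subsection{Overview}
The proof has three ingredients.

\head{Two commutators.}
All operators in the construction can be expressed through the four
operators $\sum X_i^{\pm1}$, $\sum Y_i^{\pm1}$ by the two identities of
Proposition \ref{COMM}. We write these four in terms of suitably scaled
power sums of positive and negative degrees. The resulting formulas
involve the rank $N=m+1$ only through $t^{N/2}$, and they are visibly
unchanged under $q\leftrightarrow t^{-1}$. This gives stabilization and
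super-duality at once.

\head{The radical.}
The reduced superpolynomials require a divisibility property. It follows,
together with the color exchange, from the fact that the framing operator
acts on any given vector as a polynomial in the $Y_i$
(Proposition \ref{RAD}).

\head{Splice diagrams.}
We define the invariant directly on splice diagrams with a marked edge.
Each Eisenbud--Neumann move is then checked in a few lines
(Theorem \ref{ISO}).

\smallskip
From the literature we use only the basic facts on DAHA and Macdonald
polynomials listed in Section \ref{sec:daha}, and the classification of
graph links \cite{EN}. No result of \cite{CD2} is used.

\head{Corrections.}
Four clauses of the printed theorem need repair. The bound for the
$a$-degree fails when a tree has oppositely oriented strands. For such
links the prescribed power of $q$ in the normalization can also be wrong.
The color exchange for the minimal normalization needs an explicit
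factor, and the mirror rule for twisted unions needs a change of
orientation. The counterexamples are in Section \ref{sec:ex}.

\subsection{Brief history}
The invariants were introduced for torus knots in \cite{C2} and for
iterated torus knots in \cite{CD1}. Gorsky and Negu\c t \cite{GN} proved
stabilization and duality for torus knots. They used the identification,
due to Schiffmann and Vasserot \cite{SV1,SV2}, of the stable spherical
DAHA with the elliptic Hall algebra of \cite{BS}, and its action on
symmetric functions. Polynomiality and the color exchange were obtained in
\cite{C3} from the theory of the radical developed in \cite{C4}. For
links, \cite{CD2} sketches how to extend these arguments, and the recent
\cite{C5} refers to the same papers. We know of no other proof. Note that
the limit $X_N\to0$ used in \cite{GN} does not apply to the Laurent
polynomials that arise from strands of opposite orientations.

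Much of what we use has been seen before. The two commutators are special
cases of the relations of \cite{BS,SV1}; their form as identities of
difference operators appears in \cite{DK}. Formula (\ref{vertex}) is the
Laurent version of the familiar free field form of the Macdonald
operator; see e.g.\ \cite{AOS}. Laurent symmetric functions with the rank
as a parameter are studied in \cite{SeV} in the Jack case, and composite
colors in \cite{CE}. Deducing duality from symmetric formulas for the
operators is the idea of \cite{GN}, and using it to clear denominators
also comes from the work on torus knots \cite{GN,C3}. The use of the
radical is Cherednik's. Our shortcut there is the identity
$\nabla=\Delta_{e_n}$ of \cite{BGHT}. The plan of moving a marked edge is
outlined in \cite{CD2}.

\section{Double Hecke algebras}\label{sec:daha}

\subsection{The automorphisms}
Fix $N\ge1$ and set
$$
R=\Z[q^{\pm1/2N},t^{\pm1/2}],\quad \rho_i=\tfrac{N+1}2-i,\quad
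v=t^{N/2},\quad u=v^2 .
$$
Let $\HH$ be the DAHA of $GL_N$ over $R$, with generators
$T_i,X_i^{\pm1},Y_i^{\pm1}$. Let $\cV$ be the ring of symmetric Laurent
polynomials in $X_1,\dots,X_N$. It contains the power sums $p_n$ for
$n\neq0$. After extending scalars, it has the basis of Macdonald
polynomials $P_b$, where $b_1\ge\dots\ge b_N$ are integers. The following
facts are standard \cite[Chapter 3]{C1}. Our conventions are those of
\cite{CD2}.

\smallskip
(a) $\HH$ acts faithfully on $R[X^{\pm1}]$. Elements commuting with all
$T_i$ preserve $\cV$. For $f\in\cV$, both $f(X)$ and $f(Y)$ are such
elements, and $f(Y)P_b=f(q^{-b}t^{-\rho})P_b$. At $q=1$ the action of
$\HH$ is $\cV$-linear.

(b) The braid group $B_3$ acts on $\HH$, fixing the $T_i$. Its generators
$\tau_+,\tau_-$ lie over
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
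The first is conjugation by the Gaussian $q^{\sum x_i^2/2}$, where
$X_i=q^{x_i}$. The second is conjugation by an automorphism $\nabla$ of
the $R$-module $R[X^{\pm1}]$, and
$$
\nabla P_b=q^{-\sum b_i^2/2}\,t^{-\sum b_i\rho_i}P_b .
$$
The element $\sigma=\tau_+\tau_-^{-1}\tau_+$ acts by
$f(Y)\mapsto f(X)\mapsto f(Y^{-1})$ for $f\in\cV$.

(c) The {\em coinvariant} is $\ev(A)=(A\cdot1)(t^{-\rho})$. It is
preserved by an involution $\iota$ and an anti-involution $\varphi$. The
former commutes with $\tau_\pm$ and $\varphi$, and acts on $\cV$ by
$f(X)\mapsto f(X^{-1})$. The latter exchanges $X_i$ with $Y_i^{-1}$, and
$\varphi\tau_\pm\varphi=\tau_\mp$. There is also an involution $\eta$
inverting $q,t,X_i,T_i$. It satisfies $\eta\tau_\pm\eta=\tau_\pm^{-1}$,
and it inverts $q,t$ in the coinvariant. Both $\iota$ and $\eta$ commute
with the projection $A\mapsto A\cdot1$.

\smallskip
The algebra of type $A_{N-1}$ used in \cite{CD2} differs from $\HH$ by a
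quantum torus $\mathsf y\mathsf x=q^{-1/N}\mathsf x\mathsf y$. Namely,
$X_i=X_{\varepsilon_i}\otimes\mathsf x$ and
$Y_i=Y_{\varepsilon_i}\otimes\mathsf y$. The group $B_3$ sends monomials
in $\mathsf x,\mathsf y$ to such monomials times powers of $q$, and
$\mathsf y\cdot1=1$, $\ev(\mathsf x)=1$. All colors below are homogeneous
polynomials, so this factor changes the invariants only by a power of $q$.

For a primitive vector $\al=(r,s)\in\Z^2$, take $\gamma\in B_3$ whose
matrix has first column $\al$. For $f\in\cV$, put
$$
f_\al=f_{r,s}=\gamma(f(X)),\qquad f[r,s]=f_{r,s}\cdot1\in\cV .
$$
The choice of $\gamma$ does not matter, since $\tau_+$ and $\sigma^4$ fix
$f(X)$. The map $f\mapsto f_\al$ is a ring homomorphism. Let $\cS$ be the
algebra generated by all $f_\al$, and let $\psi=\varphi\iota$. From
(b) and (c),
\begin{gather}
f_{0,1}=f(Y),\quad f_{-\al}=(\iota f)_\al,\quad
\gamma(f_\al)=f_{\gamma\al},\quad \psi(f_{r,s})=f_{s,r},\label{rules}\\
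\nabla(f[r,s])=f[r,s+r],\quad \iota(f[r,s])=(\iota f)[r,s],\quad
f[0,\pm1]=\ev(f).\label{rules2}
\end{gather}
The pairing $\lan g,f\ran=\ev(g(Y)f(X))$ on $\cV$ is $\iota$-invariant,
and it is symmetric because $\ev\circ\psi=\ev$. Inside $\ev$ the rightmost
factor $B$ can be replaced by $B\cdot1$. Doing this before and after
applying $\psi$ gives
\begin{equation}\label{pair}
\ev(\psi(A)B)=\lan A\cdot1,\,B\cdot1\ran\qquad(A,B\in\cS).
\end{equation}

\subsection{Macdonald polynomials}
For a Young diagram $\la$, let $J_\la$ be Macdonald's integral form
multiplied by $t^{-|\la|/2-\sum(i-1)\la_i}$. Its coefficients are in $R$
\cite{Kn}. The evaluation formula \cite[VI (8.8)]{M} and (a) give
\begin{equation}\label{eval}
\begin{gathered}
\ev(J_\la)=v^{-|\la|}\,\Pi_\la,\qquad
\Pi_\la=\prod_{(i,j)\in\la}(1-u\,q^{j-1}t^{1-i}),\\
\lan g,J_\la\ran=g(q^{-\la}t^{-\rho})\ev(J_\la).
\end{gathered}
\end{equation}
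We need two more facts from \cite[VI (4.14), (8.5), (8.6)]{M}. At $q=1$,
$J_\la$ is the product of the $J$-polynomials of the columns of $\la$.
Also, exchanging $q^{1/2}$ with $t^{-1/2}$ in the coefficients and
substituting $p_n\mapsto-\frac{1-t^n}{1-q^n}\,p_n$ turns the symmetric
function $J_\la$ into a multiple of $J_{\la^{tr}}$.

\subsection{Two commutators}
Write $\{z\}=z^{1/2}-z^{-1/2}$, and for $n\ne0$ set
$$
w_n=p_n/\{q^n\},\qquad c_n=(q^n-1)(1-t^{-n}),\qquad W_\al=(w_1)_\al .
$$
Then $c_n-c_{-n}=\{q^n\}\{t^n\}\{q^n/t^n\}$. Define $\theta_n$ by
$$
\sum_{n\ge0}\theta_nz^{-n}=
\exp\Bigl(\sum_{n>0}(c_n-c_{-n})\,w_n\frac{z^{-n}}n\Bigr).
$$

\begin{proposition}\label{COMM}
Let $\det(\al,\be)=1$ and $n\ge1$. As operators on $\cV$,
\begin{equation}\label{comm}
[W_\al,W_\be]=W_{\al+\be},\qquad
(c_1-c_{-1})\,[W_{\al-\be},W_{(n-1)\al+\be}]=(\theta_n)_\al .
\end{equation}
\end{proposition}

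\begin{proof}
By faithfulness, $A\in\cS$ vanishes on $\cV$ if and only if its product
with the Hecke symmetrizer is zero in $\HH$. This condition is
$B_3$-invariant, so we may take $\al=(1,0)$ and $\be=(0,1)$.

Let $\partial_i$ be the shift $X_i\mapsto qX_i$, and put
$$
\zeta(z)=\frac{t^{1/2}z-t^{-1/2}}{z-1},\qquad
\zeta_i^\pm=\prod_{j\neq i}\zeta\bigl((X_i/X_j)^{\pm1}\bigr).
$$
On $\cV$, $p_1(Y^{\mp1})$ is the Macdonald operator
$\sum_i\zeta_i^\pm\partial_i^{\pm1}$ \cite[VI.3--4]{M}. Conjugating by
powers of the Gaussian gives
\begin{equation}\label{diffop}
\{q\}\,W_{k,\mp1}=\sum_i\zeta_i^\pm\,(q^{\pm1/2}X_i)^k\,\partial_i^{\pm1}.
\end{equation}
The first identity is now immediate.

For the second, consider
$\Phi^\pm(z)=\prod_j\zeta\bigl(q^{-1/2}(z/X_j)^{\pm1}\bigr)$. Apart from
$0$ and $\infty$, the form $\Phi^\pm dz/z$ has simple poles at
$z=q^{\pm1/2}X_i$, with residues $\pm\{t\}\zeta_i^\pm$. The expansions of
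$\Phi^\pm$ at $\infty$ and at $0$ are
$$
\Phi^\pm_\infty=v^{\pm1}\exp\Bigl(\pm\sum_{n>0}c_{\pm n}w_n\frac{z^{-n}}n\Bigr),
\qquad
\Phi^\pm_0=v^{\mp1}\exp\Bigl(\pm\sum_{n>0}c_{\mp n}w_{-n}\frac{z^{n}}n\Bigr).
$$
In $\{q\}^2[W_{1,-1},W_{n-1,1}]$ the terms with $\partial_i\partial_j^{-1}$,
$i\ne j$, cancel. Indeed, in either order the factors involving both
$X_i$ and $X_j$ are $\zeta(X_i/X_j)\zeta(qX_i/X_j)$. What remains is
multiplication by
$$
\sum_i\Bigl((q^{1/2}X_i)^n\,\zeta_i^+\,\partial_i(\zeta_i^-)
-(q^{-1/2}X_i)^n\,\zeta_i^-\,\partial_i^{-1}(\zeta_i^+)\Bigr).
$$
This sum times $\{t\}\zeta(1/q)=\{t\}\{q/t\}/\{q\}$ is the sum of the
finite residues of $z^n\Phi^+\Phi^-dz/z$. That is the constant term of
$z^n\Phi^+_\infty\Phi^-_\infty$, which is $\theta_n$.
\end{proof}

The same residues describe $W_{0,\mp1}$ in terms of the $w_n$. The shift
$\partial_i^{\pm1}$ sends $w_n$ to $w_n\pm z^n$ with $z=q^{\pm1/2}X_i$.
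So for any polynomial $f$ in the $w_n$, $n\neq0$, (\ref{diffop}) gives
\begin{equation}\label{vertex}
W_{0,\mp1}\,f=\frac{\pm1}{\{q\}\{t\}}\,
\operatorname{CT}_z\Bigl((\Phi^\pm_\infty-\Phi^\pm_0)\,f(w_n\pm z^n)\Bigr),
\end{equation}
where $\operatorname{CT}_z$ is the constant term in $z$.

\section{DAHA-Jones theory}

\subsection{Graphs and pre-polynomials}
A {\em graph} $\cL$ is a rooted forest, possibly empty. Its terminal
vertices are {\em arrowheads}, colored by Young diagrams. Every other
vertex has a label $[r,s]$ with coprime $r,s\in\Z$.

The {\em pre-polynomial} of an arrowhead colored by $\la$ is $J_\la$. That
of a vertex labeled $[r,s]$ is $F[r,s]$, where $F$ is the product of the
pre-polynomials of its children. Let $\cP(\cL)$ be the product of the
pre-polynomials of the roots. For two graphs, put
\begin{equation}\label{ZN}
Z_N(\cL,\cL')=\lan\cP(\cL'),\cP(\cL)\ran\in R .
\end{equation}
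Up to a monomial, this is the unreduced DAHA-Jones polynomial of type
$A_{N-1}$ of the twisted union $\{\cL,\cL'^\vee\}$
\cite[Definition 4.1]{CD2}.

The version without $\vee$ reverses the orientation of $\cL'$ and uses
$\iota\cP(\cL')$. By (\ref{rules}), it is obtained by negating the root
labels of $\cL'$ and inserting $[-1,0]$ before each isolated arrowhead.
So (\ref{ZN}) covers both versions.

\subsection{The radical}
In this subsection we specialize $R\to\C$, assuming only that $q$ is not
a root of unity.

\begin{proposition}\label{RAD}
(i) If $\Pi_\la(t^N)=0$ for one of the colors $\la$, then $Z_N=0$.

(ii) Let $\la,\mu$ have at most $N$ rows, and let $q^\la t^\rho$ be a
permutation of $q^\mu t^\rho$. Then $\Pi_\la=\Pi_\mu$ as polynomials in
$u$, and replacing a color $\la$ by $\mu$ does not change $Z_N$.
\end{proposition}

\begin{proof}
{\sf The operator $\nabla$.}
We first show that for each $f\in\cV$ there are $G_\pm\in\cV$ with
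$\nabla^{\pm1}f=G_\pm(Y)f$. Since $Y_1\cdots Y_N$ acts as $q^{-d}$ in
degree $d$, we may assume that $f$ is homogeneous of degree $d$.

Fix $M\ge0$, and consider for generic $q,t$ the span of the $P_b$ with
$\sum b_i=d$ and $b_N\ge-M$. It is also spanned by the corresponding
monomial symmetric polynomials. The multiset
$$
B(b)=\{\,q^jt^{\rho_i}\mid 1\le i\le N,\ -M\le j<b_i\,\}
$$
has $d+MN$ elements. Their product is the eigenvalue of $\nabla^{-1}$ on
$P_b$, up to a monomial independent of $b$. Their power sums are
\begin{equation}\label{boxes}
p_k(B(b))=\frac{p_k(q^bt^\rho)-q^{-kM}p_k(t^\rho)}{q^k-1}\qquad(k\ne0).
\end{equation}
By Newton's identities, $\nabla^{\pm1}$ acts on this span as a polynomial
in the $p_k(Y)$, whose denominators are products of integers and factors
$q^k-1$. This identity survives our specialization. Take $M$ large enough
for $f$.

\head{The ideal.}
Let $I=\{C\in\cS\mid\ev(\cS C\cS)=0\}$. This two-sided ideal is preserved
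by $\psi$. For $C\in I$ and suitable $G_\pm$,
$$
\ev(\tau_-^{\pm1}(C))=\ev(\nabla^{\pm1}(C\cdot1))=\ev(G_\pm(Y)C)=0 .
$$
Thus $\tau_-^{\pm1}(I)$ is a two-sided ideal killed by $\ev$, so it lies
in $I$. Since $\tau_+=\psi\tau_-\psi$, the whole group $B_3$ preserves $I$.

Let $\Rad\subset\cV$ be the radical of $\lan\,,\ran$. If $C\in I$, then
$C\cdot1\in\Rad$ by (\ref{pair}). Conversely, let $f\in\Rad$ and
$A,B\in\cS$, and put $g=B\cdot1$. Then
$\ev(AfB)=\ev(Agf)=\lan\psi(Ag)\cdot1,f\ran=0$, so $f\in I$. Hence $\Rad$
is an ideal of $\cV$ preserved by all maps $f\mapsto f[r,s]$. Now $Z_N$ is
linear in each of the polynomials $J_\la$ placed at the arrowheads, so it
depends only on their classes modulo $\Rad$.

In (i), $J_\la\in\Rad$ by (\ref{eval}). In (ii), formula (\ref{boxes})
with $M=0$ shows that $B(\la)=B(\mu)$. Therefore $|\la|=|\mu|$ and
$\Pi_\la=\Pi_\mu$, and $J_\la-J_\mu\in\Rad$ by (\ref{eval}).
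\end{proof}

\subsection{Splice diagrams}
A {\em splice diagram} is a forest whose vertices are {\em leaves} and
{\em arrowheads}, of valence $1$, and {\em nodes}, of valence at least
$3$. The edges at each node carry pairwise coprime integer weights there.
Each arrowhead has a color and a sign, which records its orientation. The
nodes in \cite{EN} also have signs. They can all be made positive, and we
assume this.

There are two kinds of {\em sign changes}. One reverses all arrowheads of
a connected component. The other negates two weights at a node and
reverses all arrowheads beyond these two edges. There are four
{\em reductions}.
\begin{enumerate}
\item[(R1)] Delete a leaf whose edge has weight $1$. If its node is left
with two edges, erase the node and fuse them.
\item[(R2)] Delete a leaf whose edge has weight $0$, together with its
node. End each of the other edges of this node by a new leaf.
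\item[(R3)] Delete a component consisting of two leaves.
\item[(R4)] Contract an edge between two nodes, provided that its weight
at each end is the product of the other weights at the opposite node.
\end{enumerate}
A diagram is {\em reduced} if no reduction applies, even after sign
changes. We use the classification theorem of Eisenbud and Neumann
\cite[Theorems 8.1, 8.2, Corollary 8.3]{EN}; the moves are also listed in
\cite[Section 2]{O}.

\smallskip
{\em These operations do not change the link. Two reduced diagrams of
isotopic links differ by sign changes.}

\smallskip\noindent
The theorem is proved there for multilinks. This covers colors, since the
components can be given distinct positive multiplicities.

The link of $(\cL,\cL')$ has the following diagram
\cite[Section 4.3]{CD2}. Make each nonempty graph a tree by adding a root
$[1,0]$ if necessary, and replace an empty graph by a leaf. A vertex
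$[r,s]$ becomes a node with a leaf of weight $r$, weight $1$ toward each
child, and weight $\sa=s+r\,\sa_0r_0$ toward its parent. Here $\sa_0,r_0$
are the weights of the parent, and $\sa=s$ at the root. Finally, join the
two roots by an edge.

\begin{theorem}\label{ISO}
Up to a monomial in $q,t$, the value $Z_N(\cL,\cL')$ depends only on the
isotopy class of the colored oriented link.
\end{theorem}

\begin{proof}
A {\em marking} of a diagram selects one edge in each component, subject
to the following condition. At every node, the edges leading away from the
mark have weights $\pm1$, with at most one exception, which ends at a
leaf. We call these edges {\em outgoing}.

We assign a vector $V\in\cV$ to each branch leading away from a mark. A
leaf has $V=1$. An arrowhead has $V=J_\la$ or $V=\iota J_\la$, according
to its sign. Let a node have incoming weight $\sa$, and outgoing weights
$e_i$ leading to branches with vectors $V_i$. Then
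\begin{equation}\label{node}
V=F[r,\sa],\qquad r=\prod_ie_i,\qquad F=\prod_i\nabla^{-\sa r}V_i^\pm ,
\end{equation}
where $V_i^\pm$ is $\iota V_i$ if $e_i<0$ and $V_i$ otherwise. Let
$Z(\Gamma)$ be the product, over the components of $\Gamma$, of the
pairings of the two vectors on the two sides of the mark. Note that
\begin{equation}\label{unit}
F[1,\sa]=\nabla^{\sa}F,\qquad F[-1,\sa]=\nabla^{-\sa}\iota F .
\end{equation}

The edge joining the roots is a mark for the diagram of $(\cL,\cL')$. By
(\ref{rules2}) and induction, the pre-polynomial of a vertex is
$\nabla^{-\sa_0r_0}V$ up to a monomial. The monomials arise from the action
of $\nabla$ on the $J_\la$. So $Z(\Gamma)$ equals $Z_N$ up to a monomial.

\head{Sign changes.}
Reversing all arrowheads of a branch applies $\iota$ to its vector. Hence
reversing a component preserves $Z$. A sign change on two outgoing edges
does not alter (\ref{node}). A sign change on the incoming edge and an
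outgoing edge replaces $(r,\sa)$ by $(-r,-\sa)$, hence $V$ by $\iota V$.
It also reverses all arrowheads outside this branch, so $Z$ is again
preserved. Adding a leaf of weight $1$ to a node clearly preserves $Z$ too.

\head{Moving the mark.}
If two edges of a component can serve as marks, then so can every edge
between them. So it suffices to compare two marks at one node. We may use
sign changes and add a leaf of weight $1$.

Suppose that neither of their weights $\sa,\sa'$ is $\pm1$. Then both
edges end at leaves, and we make all other weights $1$. The two values are
$\ev(F_{\sa',\sa})$ and $\ev(F_{\sa,\sa'})$ for the same $F$. They agree by
$\psi$-invariance.

Otherwise we can arrange that the node has a leaf of some weight $r$ and
that all its other weights are $1$. This leaf is a possible mark. Let $g$
be the vector behind any other possible mark at the node, and let $F$ be
the product of $\nabla^{-r}V_i$ over the remaining edges. By (\ref{pair})
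and $F_{1,r}=\nabla^rF\,\nabla^{-r}$,
\begin{equation}\label{move}
\lan F[r,1],g\ran=\ev(F_{1,r}\,g)
=\ev\bigl(\nabla^r(F\cdot\nabla^{-r}g)\bigr).
\end{equation}
The right side is the value for the mark at the leaf. Thus $Z(\Gamma)$
does not depend on the marking.

\head{Reductions.}
We check that each reduction leads to a marked diagram with the same $Z$.
For (R3) this is $\lan1,1\ran=1$.

(R1). If the edge of the leaf is marked, move the mark to another edge at
its node. Deleting the leaf then does not affect (\ref{node}). Suppose
that one outgoing edge remains, with vector $V_1$. Either it ends at a
leaf and $V=1=V_1$, or its weight is $\pm1$ and $V=V_1$ by (\ref{unit}).
So the node can be erased.

(R2). All other weights at the node are $\pm1$. If the edge of the leaf is
marked, then $\sa=0$ and the component contributes
$\ev(F)=\prod\ev(V_i)$. If not, then $r=0$ and $V$ is the scalar
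$\prod\ev(V_i)$. In both cases we mark each detached branch at its new
leaf, where it contributes $\ev(V_i)$.

(R4). Suppose first that the edge is not marked. Let $(r,\sa)$ and
$(r',\sa')$ be the data (\ref{node}) of its nearer and farther nodes. The
weight of the edge at the nearer node is $r'$, so $r'=\pm1$, and
$\sa'r'=\sa r$. By (\ref{unit}), the farther node contributes to $F$
exactly the factor $F'=\prod_j\nabla^{-\sa r}V_j'^{\,\pm}$. Its branches
contribute the same factor after the contraction.

Now let the edge be marked, so that $(r',\sa')=(\sa,r)$. If $\sa=\pm1$,
move the mark to another edge at the first node and use the previous case.
Otherwise the second node has an exceptional leaf, of weight $\pm\sa$. By
(\ref{pair}),
$$
\lan F'[\sa,r],F[r,\sa]\ran=\ev\bigl((F'F)_{r,\sa}\bigr)
=\ev\bigl((F'F)_{-r,-\sa}\bigr).
$$
This is the value of the contracted diagram marked at that leaf.

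\smallskip
Each reduction decreases the pair (number of nodes, number of edges) in
the lexicographic order. So we reach a reduced marked diagram with the
same $Z$, and the classification theorem concludes the proof.
\end{proof}

The identities (\ref{move}) for $r=\pm1$ are those of
\cite[Theorem 3.9]{CD2} for symmetric polynomials. They convert a pair of
graphs into a single tree.

\section{DAHA-superpolynomials}

\subsection{Main theorem}
Let $\la^1,\dots,\la^\kappa$ be the colors of $\cL$ and $\cL'$ together,
each with at most $n$ rows, where $n\ge1$. Let
$[r^j_1,s^j_1],\dots,[r^j_{\ell_j},s^j_{\ell_j}]$ be the labels on the path
from a root to the $j$th arrowhead. The three normalizations of
\cite{CD2}, denoted there by $\emptyset$, $j_o$ and $min$, correspond to
$$
\La=\emptyset,\qquad \La=\la^{j_o},\qquad
\La=\la^1\cup\dots\cup\la^\kappa .
$$
Fix one of them, and put $J\!D^{A_m}=Z_{m+1}/\Pi_\La(t^{m+1})$ for
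$m\ge n-1$. We set $a=-u$, and write $\doteq$ for equality up to a factor
$\pm q^\bullet t^\bullet a^\bullet$.

Call $H\in\Z[q,t^{\pm1},a]$ {\em normalized} if it is not divisible by $q$,
and $H(a=0)$ is a polynomial in $q,t$ that is not divisible by $t$ and has
positive lowest coefficient. Here monomials are ordered first by their
$t$-degree and then by their $q$-degree.

\begin{theorem}\label{MAIN}
(i) {\sf Stabilization.} There is a unique normalized
$\hH\in\Z[q,t^{\pm1},a]$ such that
$$
\hH(q,t,a=-t^{m+1})=\pm q^\bullet t^\bullet\,J\!D^{A_m}
\quad\hbox{for all }m\ge n-1 .
$$
For large $m$, the left side is the normalization of $J\!D^{A_m}$, and one
such value determines $\hH$.

(ii) {\sf Symmetries.} The polynomial $\hH$ depends only on the isotopy
class of the colored oriented link, with the component $j_o$ distinguished
if it is used. For the mirror image it becomes
$\hH(q^{-1},t^{-1},a^{-1})$, up to $\doteq$.

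{\sf Color exchange.} Let $q,t\in\C^*$, where $q$ is not a root of unity.
Suppose that for each $j$ the sequences $(q^{\la^j_i}t^{-i})_{i\ge1}$ and
$(q^{\mu^j_i}t^{-i})_{i\ge1}$ differ by a finite permutation. Then at these
$q,t$ the products $\Pi_\La\hH$ for the colors $(\la^j)$ and $(\mu^j)$
agree up to $\doteq$. In the normalizations $\emptyset$ and $j_o$, so do
the polynomials $\hH$.

{\sf Specialization.} Let $\la^j$ have $b^j_p$ columns of height $p$. Let
$\hH_{j,p}$ be the $min$-superpolynomial of the $j$th component alone,
colored by one such column. Then
\begin{equation}\label{qone}
\frac{\Pi_\La\,\hH}{\Pi_{\la^1}\cdots\Pi_{\la^\kappa}}\ \doteq\
\prod_{j,p}\hH_{j,p}^{\,b^j_p}\qquad\hbox{at }q=1 .
\end{equation}
Up to $\doteq$, this value is unchanged when $\cL'$ is reversed.

(iii) {\sf Super-duality and $\deg_a$.} For transposed colors,
$$
\hH\bigl((\la^j)^{tr};q,t,a\bigr)=
\pm q^\bullet t^\bullet\,\hH\bigl((\la^j);t^{-1},q^{-1},a\bigr).
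$$
Assume that $r^j_i\ne0$ for $i>1$, and that within each tree of $\cL$ and
$\cL'$ the product $r^j_2\cdots r^j_{\ell_j}$ has the same sign for all
paths. Then
\begin{equation}\label{deg}
\deg_a\hH\le\sum_{j=1}^\kappa
\max\{1,|r^j_1|\}\,|r^j_2\cdots r^j_{\ell_j}|\,|\la^j|\ -\ |\La| .
\end{equation}
An isolated arrowhead contributes $|\la^j|$ to this sum.
\end{theorem}

\head{Comments.}
The particular symmetries listed in \cite[Theorem 4.3 (ii)]{CD2}, apart
from the mirror rule, are isotopies and are contained in (ii). The
hypothesis of the color exchange is the condition of \cite{CD2}, imposed
for all large $m$ as it is there. The duality is an exact equality before
normalization; see (\ref{dual}). The printed formula in \cite{CD2} omits
the transposition.

The four corrections are as follows.
\begin{enumerate}
\item The sign condition in (iii) is absent from \cite{CD2}. It holds for
all knots and whenever $r^j_i>0$ for $i>1$, in particular for the standard
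presentations of algebraic links. Without it, (\ref{deg}) fails.
\item In \cite{CD2} it is $\hH(a=0)$, rather than $\hH$, that must not be
divisible by $q$. This can conflict with $\hH\in\Z[q,t^{\pm1},a]$. The two
normalizations agree whenever there is no conflict. We do not determine for
which links this is so.
\item The color exchange is stated there for $min$ without the factors
$\Pi_\La$.
\item The mirror rule there only negates all $s^j_i$. For a pair of graphs
one must also reverse $\cL'$.
\end{enumerate}

\subsection{Stable operators}
From now on $v$ and the $w_n$, $n\ne0$, are independent variables, and
$u=v^2$. Let
$$
K=\Q(q^{1/2},t^{1/2}),\qquad \cF=K[v^{\pm1}][\,w_n\mid n\ne0\,].
$$
Let $\pi_N$ be the specialization to rank $N$, with $v\mapsto t^{N/2}$.
Any finite set of power sums is algebraically independent for large $N$.
So an element killed by all $\pi_N$ is zero. We regard $J_\la$ as an
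element of $\cF$. The coinvariant and $\iota$ lift to $\cF$ as the
$K[v^{\pm1}]$-algebra maps
$$
\ev(w_n)=\frac{v^n-v^{-n}}{\{q^n\}\{t^n\}},\qquad \iota(w_n)=-w_{-n}.
$$

Let $\delta$ be the involution of $\cF$ that exchanges $q^{1/2}$ with
$t^{-1/2}$ and fixes $v$ and all $w_n$. It fixes $c_n$ and
$\{q^n\}\{t^n\}$, so it commutes with $\ev$. We have
$\delta(p_n)=-(q/t)^{n/2}\frac{1-t^n}{1-q^n}\,p_n$, so $\delta J_\la$ is a
multiple of $J_{\la^{tr}}$. Since $\delta\Pi_\la=\Pi_{\la^{tr}}$, formula
(\ref{eval}) shows that $\delta J_\la=J_{\la^{tr}}$.

\begin{proposition}\label{STAB}
For each $f\in\cF$ and primitive $\al$ there is a unique operator $f_\al$
on $\cF$ with $\pi_N\circ f_\al=(\pi_Nf)_\al\circ\pi_N$ for all $N$. It
satisfies $\delta\circ f_\al\circ\delta=(\delta f)_\al$.
\end{proposition}

\begin{proof}
Uniqueness is clear. Define $W_{\pm1,0}$ as multiplication by
$\pm w_{\pm1}$, and $W_{0,\pm1}$ by (\ref{vertex}). These four operators
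commute with $\delta$.

By Euclid's algorithm, any other primitive vector is the sum of two vectors
that form a basis of $\Z^2$ and lie in the same closed quadrant. So the
first identity in (\ref{comm}) expresses $\pm W_{r,s}$ as an iterated
commutator of $|r|$ copies of $W_{\sgn r,0}$ and $|s|$ copies of
$W_{0,\sgn s}$.

The second identity then gives $(\theta_n)_\al$. Now $\theta_n$ is
$(c_n-c_{-n})w_n/n$ plus a polynomial in $w_1,\dots,w_{n-1}$, so we obtain
$(w_n)_\al$ for $n>0$. Finally, $(w_{-n})_\al=-(w_n)_{-\al}$. All
coefficients in this recursion are $\delta$-invariant elements of
$\Q(q,t)$, independent of $N$.
\end{proof}

Formula (\ref{ZN}) now makes sense in $\cF$, with
$\lan g,f\ran=\ev(g_{0,1}f)$. It defines $Z\in K[v^{\pm1}]$ such that
\begin{equation}\label{dual}
Z(v=t^{N/2})=Z_N\ \hbox{ for all }N\ge1,\qquad
\delta Z\bigl((\la^j)\bigr)=Z\bigl((\la^j)^{tr}\bigr).
\end{equation}

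\subsection{Concluding the proof}\

\head{Integrality.}
Let $\nu=v\,(q/t)^{1/2}$ and $\cF^\circ=\Q(q,t)[u^{\pm1}][w_n]$, graded by
$\deg w_n=n$. Then $\nu^2$ is a unit of $\cF^\circ$. Since
$\{q^n\}\{t^n\}=(t/q)^{n/2}c_n$, the operators $\nu^{-1}W_{0,\pm1}$ preserve
$\cF^\circ$, and $\ev(w_n)\in\nu^n\cF^\circ$. The identities (\ref{comm})
are homogeneous for the $\Z^2$-degree. So $\nu^{-ns}(w_n)_{r,s}$ preserves
$\cF^\circ$ and has degree $nr$. Also $J_\la\in(q/t)^{|\la|/2}\cF^\circ$.

Hence $Z=MZ^\circ$ with $Z^\circ\in\Q(q,t)[u^{\pm1}]$. Here $M$ is a
monomial in $\nu$ and $(q/t)^{1/2}$ that depends only on the graphs and the
sizes $|\la^j|$. It is $\delta$-invariant, so the duality in (\ref{dual})
holds for $Z^\circ$.

For every $N$, the value $Z^\circ(u=t^N)$ lies in
$R\cap\Q(q,t)=\Z[q^{\pm1},t^{\pm1}]$. By Lagrange interpolation, the
coefficients of $Z^\circ$ have only products of factors $1-t^k$ as
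denominators. By duality, they have only products of factors $1-q^k$ as
denominators. These are coprime, so
$Z^\circ\in\Z[q^{\pm1},t^{\pm1},u^{\pm1}]$.

\head{Divisibility.}
Let $(i,j)$ be a box of one of the colors. Fix $q$ that is not a root of
unity. By Proposition \ref{RAD}\,(i), the Laurent polynomial
$Z^\circ(u=q^{1-j}t^{i-1})$ in $t$ vanishes whenever $t^{N-i+1}=q^{1-j}$ for
some $N\ge i$. There are infinitely many such $t$. So it vanishes for all
$t$, and then for all $q$. Thus $1-uq^{j-1}t^{1-i}$ divides $Z^\circ$.
Different boxes give non-associate primes of
$\Z[q^{\pm1},t^{\pm1},u^{\pm1}]$. Therefore $\Pi_\La$ divides $Z^\circ$ in
all three normalizations.

\head{The case $q=1$.}
Here $(fg)[r,s]=f[r,s]\,g[r,s]$ and $\lan g,f\ran=\ev(g)\ev(f)$ in every
rank, by (a). Both $J_\la$ and $\Pi_\la$ factor over the columns of $\la$.
So $Z_N$ is the product, over all $j$ and all columns of $\la^j$, of the
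invariants of the $j$th path colored by that column. As this holds for all
$N$, it holds for $Z$. This gives (\ref{qone}). Reversing $\cL'$ has no
effect because $\ev\circ\iota=\ev$.

It also shows that $Z\ne0$. Indeed, for a column of height $p$ take $N=p$.
Its $J$-polynomial is then a multiple of $X_1\cdots X_N=\mathsf x^N$, and the
invariant of the path is a monomial times $\prod_{i=1}^p(1-t^i)$.

\head{Normalization.}
Define $\hH=\sum_kH_ka^k$ as the unique normalized polynomial with
$\hH\doteq Z^\circ/\Pi_\La$. For large $N$, the summands $H_k\cdot(-t^N)^k$
occupy disjoint, increasing ranges of $t$-degrees. So $\hH(a=-t^N)$ is
normalized, and $\hH$ can be read off from it. Consequently, two normalized
polynomials are equal if their values at $a=-t^N$ agree up to
$\pm q^\bullet t^\bullet$ for all large $N$. This proves (i). Super-duality
is (\ref{dual}), and isotopy invariance follows from Theorem \ref{ISO}.

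\head{Mirror images.}
Let a bar denote the inversion of $q,t$ in the coefficients. By (c), the
involution $\eta\iota$ sends $f_{r,s}$ to $\bar f_{r,-s}$. Moreover,
$\bar J_\la\doteq J_\la$ by \cite[VI (8.5)]{M}, and
$\overline{\lan g,f\ran}=\lan\iota\bar g,\bar f\ran$. So $\bar Z_N$ is, up to
$\doteq$, the invariant obtained by negating all $s^j_i$ and reversing
$\cL'$. This is the mirror image. Also,
$\Pi_\La(q^{-1},t^{-1},u^{-1})\doteq\Pi_\La$. The mirror rule for $\hH$ now
follows from the previous step.

\head{Color exchange.}
If $t$ is a root of unity, the hypothesis forces $\la^j=\mu^j$. Otherwise
the numbers $t^N$ are distinct, and Proposition \ref{RAD}\,(ii) applies for
all large $N$. So $Z$ itself is unchanged, and $\Pi_{\la^j}=\Pi_{\mu^j}$.

\head{The degree.}
Let $\cF^\pm=K[\,w_n\mid\pm n>0\,]$; these rings do not contain $v$. When
(\ref{vertex}) is applied to $f\in\cF^+$, only the constant term of
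$\Phi^\pm_0$ contributes. So on $\cF^+[v^{\pm1}]$ the operator $W_{0,\mp1}$
is a scalar plus $v^{\pm1}$ times an operator preserving $\cF^+$. Scalars
drop out of commutators, so $v^sW_{r,s}$ preserves $\cF^+$ for $r>0$.

For $\al=(r,s)$ with $r>0$, choose $\be=(r',s')$ in (\ref{comm}) with
$0\le r'<r$. For $n\ge2$, both $\al-\be$ and $(n-1)\al+\be$ have positive
first coordinate. Thus $v^{ns}(w_n)_{r,s}$ preserves $\cF^+$ for all $n>0$.
Using $\iota$, we conclude for any $r\ne0$: if $f\in v^\bullet\cF^\pm$ is
homogeneous of degree $d$, then $f[r,s]\in v^\bullet\cF^{\pm\sgn r}$ is
homogeneous of degree $rd$.

Call $\sum|n_i|$ the {\em weight} of the monomial $\prod w_{n_i}$. Let
$\cF_d$ be the $K$-span of the products of $v^k$ with monomials of weight at
most $d-|k|$. Then $\cF_d\cF_{d'}\subset\cF_{d+d'}$ and
$\ev(\cF_d)\subset\cF_d$. By the sign condition, the children of any vertex
have pre-polynomials all in $v^\bullet\cF^+$ or all in $v^\bullet\cF^-$. A
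root with $r_1=0$ simply applies $\ev$. Hence
$$
\cP(\cL)\in v^\bullet\cF_D,\qquad\cP(\cL')\in v^\bullet\cF_{D'},
$$
where $D+D'$ is the sum in (\ref{deg}).

We claim that $(w_n)_{0,1}\cF_d\subset\cF_{d+|n|}$. First, take
$\al=\pm(0,1)$ and $\be=\pm(-1,0)$ in (\ref{comm}). This expresses
$(w_n)_{0,1}$ through products containing $|n|$ factors $W_{0,\pm1}$. So it
changes the exponent of $v$ by at most $|n|$. Second, it does not raise the
weight. Indeed, for large $N$, $\pi_N$ maps the monomials of weight at most
$d$ to a basis of the span of the monomial symmetric polynomials with
exponents $b$ such that $\sum|b_i|\le d$. This set of $b$ is closed downward
in the dominance order. So the span is that of the corresponding $P_b$, and
$p_n(Y)$ preserves it.

Thus $Z\in v^\bullet\cF_{D+D'}$, and the exponents of $u$ in $Z^\circ$ lie
in an interval of length $D+D'$. Dividing by $\Pi_\La$ gives (\ref{deg}).
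This completes the proof of Theorem \ref{MAIN}. \qed

\section{Examples}\label{sec:ex}

\subsection{Antiparallel strands}
Let $\cL$ have the root $[1,-k]$, $k\ge1$, with two children: an arrowhead,
and a vertex $[-1,0]$ followed by an arrowhead. Both colors are $\square$.
This is a $(2,2k)$ torus link with oppositely oriented components. Put
$y=qu/t$. The Pieri rule \cite[VI (6.24)]{M} gives
$$
p_1p_{-1}=P_{(1,0,\dots,0,-1)}+\frac{(1-q)(1-u)}{(1-t)(1-y)},
$$
and $\nabla^{-1}$ multiplies the first summand by $y$. Therefore
$$
\cP(\cL)\doteq(1-t)^2y^kp_1p_{-1}+(1-q)(1-t)(1-u)(1+y+\dots+y^{k-1}).
$$
For empty $\cL'$ we obtain
$$
\hH^{min}\doteq q\,y^{k-1}(1-u)+(1-q)(1-t)(1+y+\dots+y^{k-1}).
$$
For $k=1$ this is $1-t+qt+qa$, the superpolynomial of the positive Hopf
link found in \cite{CD2}. In general $\deg_a\hH^{min}=k$, while the right
side of (\ref{deg}) is $1$. So without the sign condition there is no bound
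in terms of the $r^j_i$ and the colors alone.

\subsection{Adding a meridian}
Take $k=2$ above, and let $\cL'$ be one arrowhead colored by the row $(3)$.
By (\ref{eval}),
$$
\hH^{min}\doteq y^2\Bigl((1-t)q^3-1+\frac tu\Bigr)
\Bigl(\frac{1-t}{q^3}+t-u\Bigr)+(1-q)(1-t)(1-u)(1+y).
$$
The right side is a polynomial in $u$ with constant term $(1-q)(1-t)$. Its
coefficient of $u$ contains $q^{-1}t^{-1}(1-t)$. So if $\hH(a=0)$ is
required not to be divisible by $q$, then $\hH$ is not a polynomial in $q$.

\subsection{Unlinks and Hopf links}
For two unlinked unknots colored by $\la,\mu$, one has
$\hH^{min}\doteq\Pi_{\la\cap\mu}$. At $qt=1$ the colors $(2)$ and $(1,1)$
satisfy the exchange condition. Yet the colors $(2),(2)$ give
$(1+a)(1+qa)$, and the colors $(2),(1,1)$ give $1+a$. So the factors
$\Pi_\La$ are needed in the color exchange.

Finally, let $\cL$ and $\cL'$ be single arrowheads colored by $\square$.
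There are no labels to negate, but $\hH^{min}=1-t+qt+qa$ is not invariant,
even up to $\doteq$, under the inversion of $q,t,a$. Its conjugate is the
superpolynomial of the negative Hopf link, obtained by reversing $\cL'$.

\end{document}
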